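\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\FR}{FR}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\vcd}{\mathrm{vcd}}
\newcommand{\ugd}{\underline{\gd}}
\newcommand{\uugd}{\underline{\underline{\gd}}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
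\newcommand{\cala}{\mathcal{A}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calt}{\mathcal{T}}

\title{Commensurators and the virtually cyclic dimension of $\Out(A_\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the outer automorphism group of every right-angled Artin group has virtually cyclic geometric dimension at most $\vcd+1$ and proper geometric dimension equal to $\vcd$. More generally, its geometric dimension for the family of virtually abelian subgroups of rank at most $k$ is at most $\vcd+k$. These bounds hold for the whole group, torsion included, and they are sharp. This settles L\"uck's dimension problem for all the groups $\Out(A_\Gamma)$ and $\Aut(A_\Gamma)$. It extends a theorem of Guerch, Hughes and S\'anchez Salda\~na on a congruence subgroup of $\Out(F_N)$.
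\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite simplicial graph and let $A_\Gamma$ be its right-angled Artin group, or RAAG. The groups $\Out(A_\Gamma)$ form a large class whose two extremes are $\Out(F_N)$ and $\GL_N(\ZZ)$.

Charney and Vogtmann \cite{CV09} showed that $\Out(A_\Gamma)$ is virtually torsion free and has finite virtual cohomological dimension. Day and Wade \cite{DW19} showed that it is of type $\mathsf{VF}$, and its $\vcd$ is computed by an algorithm of Day, Sale and Wade \cite{DSW21}. Bregman, Charney and Vogtmann \cite{BCV23} constructed an Outer space for it. Here we study its classifying spaces for families of subgroups. Their dimensions, unlike the $\vcd$, are sensitive to finite extensions.

\subsection*{Virtually cyclic dimension}
A \emph{family} $\calf$ in a group $G$ is a nonempty set of subgroups which is closed under conjugation and passage to subgroups. A model for $E_\calf G$ is a $G$-CW-complex with stabilisers in $\calf$ in which every member of $\calf$ has contractible fixed set. The least dimension of a model is denoted by $\gd_\calf(G)$. Let $\calf_k$ be the family of subgroups which are virtually $\ZZ^r$ for some $r\le k$. Then $\ugd=\gd_{\calf_0}$ is the \emph{proper} dimension and $\uugd=\gd_{\calf_1}$ is the \emph{virtually cyclic} dimension. The latter concerns the space in the source of the Farrell--Jones assembly map.

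L\"uck asked which groups satisfy
\begin{equation}\label{eq:luck}
\ugd(G)-1\le\uugd(G)\le\ugd(G)+1.
\end{equation}
The first inequality always holds \cite{LW12}, but the second can fail \cite{DP14}. For mapping class groups of orientable surfaces it is due to Nucinkis and Petrosyan \cite{NP18}, and the bound $\gd_{\calf_k}\le\vcd+k$ is due to Jim\'enez Rolland, Le\'on \'Alvarez and S\'anchez Salda\~na \cite{JLS}. Degrijse, K\"ohl and Petrosyan \cite{DKP15} proved that $\uugd(\GL_N(\ZZ))$ is finite.

The closest earlier work is that of Guerch, Hughes and S\'anchez Salda\~na \cite{GHS}. They proved that the torsion-free congruence subgroup $\mathrm{IA}_N(3)$ of $\Out(F_N)$ has virtually cyclic dimension $2N-2$. They deduced that $\uugd(\Out(F_N))\le|\GL_N(\ZZ/3)|\cdot(2N-2)$, and they asked whether the true value is $2N-2$. We obtain the sharp bound for all graphs, all ranks $k$, and the full outer automorphism group.

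\begin{thmx}\label{thm:main}
Let $\Gamma$ be a finite graph, let $G$ be a finite index subgroup of $\Out(A_\Gamma)$ or of $\Aut(A_\Gamma)$, and let $d=\vcd(G)$. Then
\[\ugd(G)=d\qquad\text{and}\qquad\gd_{\calf_k}(G)\le d+k\quad\text{for every }k\ge1.\]
If $G$ contains $\ZZ^d$ and $k<d$, then $\gd_{\calf_k}(G)=d+k$.
\end{thmx}

\begin{corx}\label{cor:main}
The inequalities \eqref{eq:luck} hold for $\Out(A_\Gamma)$ and $\Aut(A_\Gamma)$, for every finite graph $\Gamma$. Moreover:
\begin{enumerate}
\item if $\lk(u)\subseteq\st(v)$ implies $\lk(u)=\lk(v)$ for all vertices $u,v$, and $d=\vcd(\Out(A_\Gamma))\ge2$, then $\uugd(\Out(A_\Gamma))=d+1$;
\item if $\Gamma$ is a tree with $e$ edges and $\ell$ leaves which is not a star, then $\uugd(\Out(A_\Gamma))=e+2\ell-2$;
\item $\uugd(\Out(F_N))=2N-2$ for every $N\ge1$.
\end{enumerate}
\end{corx}

Equality cannot hold for every graph, because $\Out(A_\Gamma)$ can be virtually cyclic (see for instance \cite{Wie24}). We do not classify the graphs for which it holds.

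\subsection*{Commensurators and normal series}
As in \cite{LW12,GHS}, the problem reduces to one about commensurators. For $B\le H$ commensurated by $H$, let $\calf[B]$ be the family of subgroups $V\le H$ with $[V:V\cap B]<\infty$. We write $\hd$ for Bredon homological dimension.

\begin{thmx}\label{thm:comm}
Let $G$ be $\Out(A_\Gamma)$ or $\Aut(A_\Gamma)$. Let $B\le H\le G$, where $B$ is finitely generated abelian and commensurated by $H$. Then $\hd_{\calf[B]}(H)\le\vcd(G)$.
\end{thmx}

Homological dimension commutes with directed unions, so we need no finiteness properties of centralisers. For $\Out(F_N)$ such properties were recently established in \cite{AGHW}.

The main difficulty is torsion. A finite extension can raise the proper dimension \cite{LP17}, and $\ugd$ can exceed $\vcd$ for outer automorphism groups of hyperbolic groups \cite{DS17}. We introduce an invariant of a normal subgroup, its \emph{width}, which accounts for all the relevant finite extensions and is subadditive in normal series. We then bound the width of three kinds of groups: products of general linear groups, RAAGs, and products of Fouxe-Rabinovitch groups. Finally, we show that $\Out(A_\Gamma)$ has a normal series with factors of these kinds. This last result is modelled on the subnormal series of Day and Wade \cite{DW19}. Normality in the whole group, graph symmetries included, is essential for us.

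\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:width} we define width and treat abelian and linear groups. In Section~\ref{sec:raag} we treat RAAGs, using almost invariant sets and cube complexes. In Section~\ref{sec:fr} we treat Fouxe-Rabinovitch groups, using work of Guirardel, Horbez and Levitt. The normal series is built in Section~\ref{sec:series}, and the main results are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

All groups are countable. A subset of an $L$-set is \emph{$L$-finite} if it lies in finitely many $L$-orbits.

\subsection{Bredon dimensions}
We write $\cd_\calf(G)$ and $\hd_\calf(G)$ for the projective and flat dimensions of the constant module $\ZZ$ over the orbit category of $\calf$. We keep the name $\calf$ for the restriction of the family to a subgroup. None of $\gd$, $\cd$, $\hd$ increases on passing to a subgroup, and $\hd_\calf\le\cd_\calf\le\gd_\calf\le\max\{3,\cd_\calf\}$ by \cite{LM00}.

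\begin{lemma}\label{lem:bredon}
Let $\calf$ be a family in $G$ and let $\mathrm{d}$ stand for either $\gd$ or $\hd$.
\begin{enumerate}
\item Suppose that the members of $\calf$ are finitely generated. Then $\cd_\calf(G)\le\hd_\calf(G)+1$. If $G$ is a directed union of subgroups $G_i$, then $\hd_\calf(G)=\sup_i\hd_\calf(G_i)$.
\item If $X$ is a $G$-CW-complex and $X^V$ is contractible for all $V\in\calf$, then $\mathrm d_\calf(G)\le\sup_\sigma\{\dim\sigma+\mathrm d_\calf(G_\sigma)\}$, where $\sigma$ runs over the cells of $X$.
\item If $\pi\colon G\to Q$ is onto and $\calg$ is a family in $Q$ containing $\pi(\calf)$, then $\mathrm d_\calf(G)\le\mathrm d_\calg(Q)+\sup_{S\in\calg}\mathrm d_\calf(\pi^{-1}S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) see \cite{Nuc04} and \cite[Chapter~3]{Flu11}. For $\gd$, items (2) and (3) are the usual cell replacement argument \cite[Section~5]{LW12}. For $\hd$, note that the module $\ZZ[-,G/S]$ is induced from the constant module of $S$, so it has flat dimension at most $\hd_\calf(S)$. Applying this to the cellular chains of $X$ gives (2). For (3), pull back a shortest flat resolution from $Q$. Its terms are filtered colimits of free modules \cite{OR70}, and free modules pull back to sums of modules $\ZZ[-,G/\pi^{-1}S]$.
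\end{proof}

\begin{thm}[{Fel'dman, see \cite[Theorem~5.5]{Bie81}}]\label{thm:feldman}
If $N\trianglelefteq G$ is of type $\mathsf{FP}$ over $\QQ$ and $\cd_\QQ(G/N)<\infty$, then $\cd_\QQ(G)=\cd_\QQ(N)+\cd_\QQ(G/N)$.
\end{thm}

\subsection{Right-angled Artin groups}
We identify a set of vertices with the full subgraph it spans. The number $\dim A_\Gamma=\cd_\QQ(A_\Gamma)$ is the largest size of a clique. For $\Lambda\subseteq\Gamma$, let $\Lambda^\perp$ be the set of vertices adjacent to every vertex of $\Lambda$. A subgroup $P=gA_\Lambda g^{-1}$ is \emph{parabolic} of \emph{type} $\Lambda$, and we put $P^\perp=gA_{\Lambda^\perp}g^{-1}$.

We use the following standard facts \cite{AM15,DKR07}. Parabolic subgroups are closed under roots, and the normaliser of $P$ is $P\times P^\perp$. A parabolic subgroup properly contained in $P$ is parabolic in $P$ and has strictly smaller type. Intersections of parabolic subgroups are parabolic. The centraliser of any subset is isomorphic to a RAAG. Also, two elements either commute or generate a free group of rank two \cite{Bau81}; in particular roots are unique.

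Write $u\le v$ if $\lk(u)\subseteq\st(v)$. The \emph{standard generators} are the inversions of vertices, the transvections $u\mapsto uv$ with $u\le v$ and $u\neq v$, and the partial conjugations $\pi^w_K$. The last conjugates by $w$ a union $K$ of components of $\Gamma-\st(w)$. They generate a normal subgroup $\Aut^0(A_\Gamma)$, with image $\Out^0(A_\Gamma)$. Every automorphism is the product of an element of $\Aut^0(A_\Gamma)$ and a graph symmetry \cite{Lau95}.

An outer automorphism is \emph{trivial on} $\Delta\subseteq\Gamma$ if it has a representative fixing $A_\Delta$ pointwise. We call $\Delta$ \emph{invariant} if $\Out^0(A_\Gamma)$ preserves the conjugacy class of $A_\Delta$. In that case there is a restriction map $\rho_\Delta\colon\Out^0(A_\Gamma)\to\Out(A_\Delta)$.

\begin{thm}[{\cite[Lemma~2.2, Proposition~2.3, Theorem~D]{DW19}}]\label{thm:DW}\leavevmode
\begin{enumerate}
\item An inversion or transvection is trivial on $\Delta$ if and only if the vertex it moves is not in $\Delta$. The generator $\pi_K^w$ is trivial on $\Delta$ if and only if $\Delta-\st(w)$ is contained in $K$ or disjoint from $K$.
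\item A subgraph $\Delta$ is invariant if and only if it is upwards closed for $\le$ and, for every $w\notin\Delta$, it meets at most one component of $\Gamma-\st(w)$.
\item The subgroup of $\Out^0(A_\Gamma)$ consisting of the elements trivial on each member of a given set of subgraphs is generated by the standard generators that it contains.
\end{enumerate}
\end{thm}

\subsection{Free products and arational trees}
By a \emph{free product} $(E,\cala)$ we mean a group $E=A_1*\dots*A_p*F_m$, where the $A_i$ are nontrivial RAAGs, together with $\cala=\{[A_1],\dots,[A_p]\}$. Subgroups conjugate into some $A_i$ are \emph{peripheral}. Let $\Out(E,\cala)$ be the stabiliser of the set $\cala$. The \emph{Fouxe-Rabinovitch group} $\FR(E,\cala)$ consists of the elements acting on each $A_i$ as conjugation by an element of $E$.

A \emph{free splitting} is a nontrivial minimal simplicial $E$-tree with trivial edge stabilisers in which the $A_i$ are elliptic. The conjugacy classes of its nontrivial vertex stabilisers form a \emph{proper free factor system} $\cala'\ge\cala$. The splitting is a \emph{Grushko tree} if $\cala'=\cala$. An element is \emph{fully irreducible} if no positive power of it fixes a proper free factor system $\cala'>\cala$. The free product is \emph{nonsporadic} if $p+m\ge3$ or $(p,m)=(0,2)$.

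\begin{thm}[Guirardel--Horbez, Horbez]\label{thm:GH}
Let $(E,\cala)$ be nonsporadic. Then $\Out(E,\cala)$ acts on a hyperbolic graph $\mathrm{FF}$, and the following hold.
\begin{enumerate}
\item The loxodromic elements are the fully irreducible ones.
\item A finitely generated subgroup contains a fully irreducible element or virtually fixes a proper free factor system $\cala'>\cala$.
\item A subgroup with a finite orbit in $\partial\mathrm{FF}$ virtually fixes the homothety class of an arational $\RR$-tree.
\item Let $T$ be arational. Then $T$ has trivial arc stabilisers and finitely many orbits of directions at branch points. Its point stabilisers are peripheral or cyclic. Every nonperipheral member of a proper free factor system acts nontrivially and simplicially on its minimal subtree. The tree $T$ is \emph{mixing}: every arc is covered by finitely many translates of any nondegenerate arc. It is not compatible with any splitting of $(E,\cala)$ over a trivial or nonperipheral cyclic group.
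\end{enumerate}
\end{thm}

Items (1) and (2) are \cite[Theorems~5 and~1]{GH22}. Item (3) follows from \cite[Theorem~3]{GH22}, since the homothety classes of trees representing one boundary point form a finite dimensional simplex \cite{GH19}. For (4) see \cite[Section~4]{Hor14}, \cite{Hor17} and \cite[Section~11.1]{GH19}.

\section{The width of a normal subgroup}\label{sec:width}

Let $N\trianglelefteq G$. An \emph{$N$-pair} is a pair of subgroups $B\le H\le G$ such that $B$ is finitely generated abelian, $H$ commensurates $B$, and $(H\cap N)B$ has finite index in $H$. Put
\[\dim(H,B)=\begin{cases}\ugd(H)&\text{if $B$ is finite,}\\ \hd_{\calf[B]}(H)&\text{if $B$ is infinite.}\end{cases}\]
In both cases $\hd_{\calf[B]}(H)\le\dim(H,B)$. The \emph{width} $\w_G(N)$ is the supremum of $\dim(H,B)$ over all $N$-pairs.

We use three observations without further comment. First, $B$ may be replaced by a finite index subgroup. Second, to bound $\dim(H,B)$ for infinite $B$ we may assume that $H$ is finitely generated, by Lemma~\ref{lem:bredon}(1). Third, if $M\le G$ is normalised by $H$ and contains a finite index subgroup of $H\cap N$, then $(H,B)$ is an $M$-pair in $MH$.

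\begin{lemma}\label{lem:ext}
If $N_1\le N_2$ are normal in $G$, then $\w_G(N_2)\le\w_G(N_1)+\w_{G/N_1}(N_2/N_1)$.
\end{lemma}

\begin{proof}
The image $(\bar H,\bar B)$ of an $N_2$-pair $(H,B)$ is an $N_2/N_1$-pair. If $S\le H$ is the preimage of a member of $\calf[\bar B]$, then $(S,B\cap S)$ is an $N_1$-pair. Apply Lemma~\ref{lem:bredon}(3).
\end{proof}

\begin{lemma}\label{lem:act}
Let $(H,B)$ be an $N$-pair and let $X$ be an $H$-CW-complex with $X^V$ contractible for all $V\in\calf[B]$. Then $\dim(H,B)\le\sup_\sigma\{\dim\sigma+\w_{H_\sigma}(H_\sigma\cap N)\}$.
\end{lemma}

\begin{proof}
The cells with finite $B$-orbit form an $H$-subcomplex $Y$. For such a cell, $(H_\sigma,B\cap H_\sigma)$ is an $N$-pair. A group $V\in\calf[B]$ virtually centralises $B$, so it normalises arbitrarily small finite index subgroups $B'$ of $B$. Then $VB'\in\calf[B]$, and $Y^V$ is the directed union of the contractible complexes $X^{VB'}$. Apply Lemma~\ref{lem:bredon}(2) to $Y$.
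\end{proof}

We will apply this to products $\prod_{j\in J}X_j$, suitably subdivided, whose factors are permuted by $H$. The fixed set of $V$ is then the product of the sets $X_j^{V_j}$, with one $j$ from each $V$-orbit. Here and below, $V_j$ is the stabiliser of the index $j$.

\begin{lemma}\label{lem:normal}
Let $(H,B)$ be an $N$-pair with $H$ finitely generated and $B\cap N=1$. Then $C=H\cap N$ is finitely generated, and a finite index subgroup of $B$ is normal in $H$.
\end{lemma}

\begin{proof}
If $c\in C$ and $b\in B\cap c^{-1}Bc$, then $cbc^{-1}b^{-1}\in B\cap N=1$. So $B$ has finite orbits on $C$. As $C\rtimes B$ is finitely generated, so is $C$. Hence a finite index subgroup of $B$ is central in $CB$. Intersect its finitely many $H$-conjugates.
\end{proof}

\begin{lemma}\label{lem:ab}
If $N$ is virtually $\ZZ^r$, then $\w_G(N)\le r$.
\end{lemma}

\begin{proof}
Let $(H,B)$ be an $N$-pair. Note that $H$ is finitely generated. We may assume that $N$ is free abelian and contained in $H$. The elements of $N$ with a positive power in $B$ form a normal subgroup of $H$ which lies in $\calf[B]$. By Lemma~\ref{lem:bredon}(3) we may divide by it, and so assume that $B\cap N=1$. We may then divide by the normal subgroup of Lemma~\ref{lem:normal}. The quotient is virtually $\ZZ^s$ with $s\le r$, and so acts properly by isometries on $\RR^s$.
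\end{proof}

\begin{prop}\label{prop:gl}
Let $G$ act on $\bigoplus_{j\in J}L_j$ by automorphisms permuting the summands, where $J$ is finite and $L_j\cong\ZZ^{n_j}$. If $N\trianglelefteq G$ acts faithfully, then $\w_G(N)\le\sum_j\binom{n_j}2$.
\end{prop}

\begin{proof}
We induct on the sum. Let $(H,B)$ be an $N$-pair. We may assume that $G=H$.

Suppose that some $H_j$ preserves a direct summand of $L_j$ of rank $a$ and corank $b$, with $a,b>0$. Replace $L_j$ by this summand and its quotient, equivariantly along the orbit of $j$. The kernel of the new action of $N$ is free abelian, and each index of the orbit contributes at most $ab$ to its rank. Since $\binom{a+b}2=\binom a2+\binom b2+ab$, we conclude by induction and Lemmas~\ref{lem:ext} and~\ref{lem:ab}.

So assume that each $H_j$ is irreducible on $L_j\otimes\QQ$. All sufficiently small finite index subgroups of $B$ span the same commutative subalgebra $F_j$ of $\mathrm{End}(L_j\otimes\QQ)$. It is normalised by $H_j$, so its nilradical is zero and it is a product of fields. If there are several factors, intersect $L_j$ with the corresponding summands of $L_j\otimes\QQ$, and induct.

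So each $F_j$ is a number field. Fix $j$, let $e=r_1+2r_2$ be the degree of $F_j$, with the usual notation for the signature, and write $n_j=em$. If $e=1$, let $X_j$ be the well-rounded retract \cite{Ash84}, which is a model for $E_{\calf_0}\GL(L_j)$ of dimension $\binom{n_j}2$. If $e\ge2$, then $H_j$ acts $F_j$-semilinearly, and we let $X_j$ be the symmetric space of $\mathrm{PGL}_m(F_j\otimes\RR)$. In both cases $H_j$ acts on $X_j$ through a group acting properly. The kernel in $\GL(L_j)$ is virtually a group of units of $F_j$, so it has rank at most $u_j=r_1+r_2-1$. For $e\ge2$ we have $m+2\le n_j$ or $(m,n_j)=(1,2)$, and so
\[\dim X_j+u_j=r_1\binom{m+1}2+r_2m^2-1\le\frac{n_j(m+1)}2-1\le\binom{n_j}2 .\]
A finite index subgroup of $B$ acts trivially on $\prod_jX_j$, so members of $\calf[B]$ have contractible fixed sets. Cell stabilisers in $N$ are virtually abelian of rank at most $\sum u_j$. Apply Lemmas~\ref{lem:act} and~\ref{lem:ab}.
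\end{proof}

\section{The width of a right-angled Artin group}\label{sec:raag}

In this section we prove the following.

\begin{prop}\label{prop:raag}
If $A\trianglelefteq G$ is a RAAG, then $\w_G(A)\le\dim A$.
\end{prop}

Automorphisms do not preserve the standard walls of $A$, and the union of several translated wall systems gives a cube complex of too large a dimension. We remove the superfluous crossings, starting with the walls whose stabilisers are smallest. The argument draws on Kropholler's corner argument, on the Scott--Swarup technique of almost inclusion as used in \cite{NSSS05}, and on a nesting theorem of Bergman, Bowditch and Dunwoody. Panel collapse \cite{HT19} serves a similar purpose for cocompact actions, but our actions need not be cocompact.

\subsection{First reductions}
Write $A=A_\Delta$ and $d=\dim A$. We induct on $d$; the case $d=0$ is covered by Lemma~\ref{lem:ab}.

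Let $\calp$ be the set of parabolic subgroups $P$ such that $P^\perp\ne1$ and $\alpha(P)$ is parabolic for every $\alpha\in\Aut(A)$. It is closed under intersections. The type of $P$ is determined by the coordinate subspace that $P$ spans in $H_1(A;\QQ)$. Inversions and partial conjugations preserve every coordinate subspace. A transvection is unipotent, so it preserves every subspace whose orbit under it is finite. Thus $\Aut^0(A)$ preserves the types of members of $\calp$. It follows that $\Aut(A)$ preserves $\calp$ and acts on these types by graph symmetries.

\begin{lemma}\label{lem:visual}
There are finitely many amalgam decompositions of $A$ over members of $\calp$ such that any subgroup elliptic in all of them is abelian.
\end{lemma}

\begin{proof}
Let $y,z$ be distinct nonadjacent vertices. Let $K$ be the component of $\Delta-\st(z)$ containing $y$, and let $\Lambda\subseteq\lk(z)$ be the set of vertices outside $K$ with a neighbour in $K$. Then $A=A_{K\cup\Lambda}*_{A_\Lambda}A_{\Delta-K}$.

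If $u\in\Lambda$ and $u\le w$, then $\st(w)$ contains $z$ and a vertex of $K$. So $w$ is adjacent to both, and $w\in\Lambda$. If $w\notin\Lambda$, then $\st(w)$ misses $z$ or misses $K$, so $\Lambda$ meets at most one component of $\Delta-\st(w)$. Hence $\Lambda$ is invariant and $A_\Lambda\in\calp$.

A subgroup elliptic in all these splittings lies in an intersection of vertex groups. This is a parabolic subgroup whose type contains no such pair $y,z$, so it is abelian.
\end{proof}

Fix an $A$-pair $(H,B)$, put $C=H\cap A$, and suppose for a contradiction that $\dim(H,B)>d$.

Suppose that $B\cap A\ne1$, and let $M$ be its centraliser in $A$. By uniqueness of roots, $H$ normalises $M$. If $c\in C$ and $b\in B\cap A$, then $cb^nc^{-1}$ commutes with $b$ for some $n\ge1$. So $\langle b,c\rangle$ is not free of rank two, and hence $C\le M$. The group $M$ is a RAAG with centre $\ZZ^r$, $r\ge1$, and $M/\ZZ^r$ is a RAAG of dimension at most $d-r$. Induction and Lemmas~\ref{lem:ext} and~\ref{lem:ab} give a contradiction.

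So $B\cap A=1$. Using Lemma~\ref{lem:normal} if $B$ is infinite, and replacing $H$ by $AH$ if $B$ is finite, we reduce to one of two cases.
\begin{enumerate}
\item[(I)] $H$ is finitely generated, $B$ is infinite and normal in $H$, and $B$ acts on $A$ through $\Aut^0(A)$.
\item[(II)] $B=1$ and $C=A$.
\end{enumerate}
Put $W=H/B$. It contains $C$ as a normal subgroup of finite index. For $U\le W$, let $\tilde U$ be its preimage in $H$ and let $C_U=U\cap C$. Call $U$ \emph{large} if $\dim(\tilde U,B)>d$. In case (I), call $U$ \emph{good} if it is finitely generated. In case (II), call $U$ \emph{good} if $C_U$ is quasiconvex: all geodesics of the standard Cayley graph of $A$ with endpoints in $C_U$ stay in a fixed neighbourhood of $C_U$. Good subgroups are finitely generated, and $W$ is large and good.

\begin{lemma}\label{lem:large}
Let $U$ be large and good. Then $C_U$ is nonabelian, and no nontrivial subgroup of $C_U$ which is normal in $U$ lies in a member of $\calp$.
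\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:ab}. If the second fails, let $P$ be the smallest member of $\calp$ containing such a subgroup. It is normalised by $\tilde U$, so $C_U\le P\times P^\perp$. Both factors are nontrivial and their dimensions add up to at most $d$. Induction and Lemma~\ref{lem:ext} show that $U$ is not large.
\end{proof}

\subsection{Cuts and their traces}
The group $A$ acts freely on $\Xi=AH/B$ with finitely many orbits. Make $\Xi$ the vertex set of a connected, locally finite, $A$-invariant graph. Each element of $AH$ acts on it by a bi-Lipschitz map. As the action of $A$ is free, for $L_1,L_2\le A$ a set which is both $L_1$-finite and $L_2$-finite is $(L_1\cap L_2)$-finite.

For a set $X$ of vertices of a graph, let $X^c$ be its complement and let $\partial X$ be the set of endpoints of edges joining $X$ to $X^c$. The \emph{corners} of $X$ and $Y$ are the four intersections of $X$ or $X^c$ with $Y$ or $Y^c$. The two sets are \emph{nested} if a corner is empty. In a connected graph, they are nested whenever $\partial X$ and $\partial Y$ lie in disjoint connected subgraphs, since some corner then has empty boundary and is not the whole graph.

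A \emph{cut} is a pair $(X,P)$, where $P\in\calp$ and $X\subseteq\Xi$ is $P$-invariant with $\partial X$ $P$-finite. Its \emph{type} is the type of $P$, and its \emph{size} is the cardinality of the type. The group $AH$ acts on the set of cuts. By the last paragraph and local finiteness, in an $A$-finite set of cuts the non-nested pairs lie in finitely many $A$-orbits.

Two types $\Lambda_1,\Lambda_2$ are \emph{transverse} if $\Lambda_1^\perp\subseteq\Lambda_2$ or $\Lambda_2^\perp\subseteq\Lambda_1$. The type of a cut is never transverse to itself.

\begin{lemma}\label{lem:corner}
If $(X_1,P_1)$ and $(X_2,P_2)$ are cuts whose types are not transverse, then they have a corner $Y$ such that $(Y,P_1\cap P_2)$ is a cut.
\end{lemma}

\begin{proof}
Fix $\xi\in\Xi$. Suppose that both $X_2$ and $X_2^c$ contain points of $P_1\xi$ arbitrarily far from $\partial X_2$. For $h\in P_1^\perp$, the set $P_1h\xi=hP_1\xi$ is at finite Hausdorff distance from $P_1\xi$, so it meets both $X_2$ and $X_2^c$. It is coarsely connected with a constant independent of $h$. Hence it meets a fixed neighbourhood of $\partial X_2$, and this neighbourhood is $P_2$-finite. It follows that $P_2\cap(P_1\times P_1^\perp)$ projects onto a finite index subgroup of $P_1^\perp$. This intersection is a product of parabolic subgroups of the two factors, so $P_1^\perp\le P_2$. This contradicts the hypothesis on types.

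Thus, after possibly replacing $X_2$ by $X_2^c$, the set $P_1\xi\cap X_2$ lies in a bounded neighbourhood of $\partial X_2$. So does $\partial X_1\cap X_2$, which is therefore $(P_1\cap P_2)$-finite. By symmetry we may assume the same of $\partial X_2\cap X_1$. Take $Y=X_1\cap X_2$.
\end{proof}

Let $U$ be large and good, and fix a Cayley graph of $U$. The inclusion $U\subseteq H/B\subseteq\Xi$ is Lipschitz. The \emph{trace} of a cut $(X,P)$ is $X\cap U$. It is invariant under $Q=C_U\cap P$, and its boundary in the Cayley graph is $Q$-finite. We call it a trace \emph{over} $Q$. The group $Q$ is closed under roots in $C_U$, so it has infinite index by Lemma~\ref{lem:large}.

A subset of $U$ is \emph{$R$-thin} if it contains no ball of radius $R$, and \emph{thin} if it is $R$-thin for some $R$. A trace over $Q$ is thin if and only if it is $Q$-finite. A trace is \emph{essential} if neither it nor its complement is thin. So the trace of $(X,P)$ is inessential exactly when $X\cap U$ or $X^c\cap U$ is $P$-finite, a condition which passes to subgroups of $U$.

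\begin{lemma}\label{lem:traces}\leavevmode
\begin{enumerate}
\item An $A$-finite set of cuts has a $C_U$-finite set of traces. In a $U$-finite set of traces, only finitely many separate two given points.
\item The stabiliser in $C_U$ of an essential trace over $Q$ is $Q$. If $X,Y$ are essential traces over $Q,Q'$ and $X\mathbin{\triangle}Y$ is thin, then $Q=Q'$.
\item Fix a $U$-finite set of essential traces. For all $n,R$ there is $R'$ such that any union of $n$ $R$-thin corners of these traces is $R'$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since boundaries are finite modulo stabilisers, only finitely many translates of a cut or of a trace separate two given points. A trace other than $\varnothing$ and $U$ separates the ends of an edge of the Cayley graph, and the set of edges is $C_U$-finite.

For (2) and (3), let $X$ be an essential trace over $Q$. As $\partial X$ is $Q$-finite, for each $R$ there is $R_1$ such that the $R_1$-ball about any point of $\partial X$ contains an $R$-ball in $X$ and an $R$-ball in $X^c$.

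(2) The stabiliser acts freely on $\partial X$, so it contains $Q$ with finite index. By closure under roots it equals $Q$. If $X\mathbin{\triangle}Y$ is thin, the observation above shows that $\partial X$ lies in a bounded neighbourhood of $\partial Y$. So $Q\cap Q'$ has finite index in $Q$, and $Q\le Q'$. The other inclusion is symmetric.

(3) By the observation, every sufficiently large ball contains an $R$-ball lying on one side of $X$. Iterating, every sufficiently large ball contains an $R$-ball lying on one side of each of $2n$ given traces. Such a ball is contained in, or disjoint from, each of their corners.
\end{proof}

\subsection{The cube complex}

\begin{lemma}\label{lem:cube}
Let $\Sigma$ be an $A$-finite set of cuts. Then there is a large good subgroup of $W$ on which every trace of $\Sigma$ is inessential.
\end{lemma}

\begin{proof}
We induct on the largest size $t$ of a cut in $\Sigma$; if $\Sigma$ is empty, take $W$. Close $\Sigma$ under $A$ and under complements. Then replace it by $\bigcup_ih_i\Sigma$, where $h_1=1,h_2,\dots$ represent the cosets of $CB$ in $H$. Let $\Sigma_t$ be the set of its cuts of size $t$.

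Let $\Sigma'$ consist of the cuts of $\Sigma$ of smaller size, together with the corners given by Lemma~\ref{lem:corner} for the non-nested pairs in $\Sigma_t$ with non-transverse types and $P_1\ne P_2$. This is an $A$-finite set of cuts of size less than $t$. By induction there is a large good $U$ on which all its traces are inessential.

From now on each trace carries a \emph{label}, namely the type of a cut of which it is the trace. Let $\calt$ be the set of labelled essential traces of $\Sigma_t$ on $U$. For $h\in H$ we have $hh_i\in BCh_j$ for some $j$, and $B$ acts trivially on $W$ and on types. Hence $\calt$ is $U$-invariant. It is $U$-finite by Lemma~\ref{lem:traces}(1).

\medskip\noindent\textbf{Step 1.} \emph{There is a $U$-invariant, $U$-finite set $\caln$ of labelled essential traces, closed under complements, such that:
\begin{enumerate}
\item[(a)] each member of $\calt$ over $Q$ is a Boolean combination of traces over $Q$ which are inessential or lie in $\caln$;
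\item[(b)] for some $R$, any two members of $\caln$ with non-transverse labels have an $R$-thin corner.
\end{enumerate}}

Say that two members of $\calt$ are \emph{linked} if their labels are not transverse and they have no thin corner. Then any two cuts of $\Sigma_t$ representing them have the same group $P$. Otherwise a corner would lie in $\Sigma'$, and its trace would be thin, being inessential and contained in an essential trace. Linking and complementation generate an equivalence relation on $\calt$. Each class $\kappa$ consists of traces of cuts with a single group $P$. Its stabiliser $U_\kappa$ normalises $Q=C_U\cap P$, by Lemma~\ref{lem:traces}(2), and $\kappa$ is $U_\kappa$-finite.

View the members of $\kappa$ as sets with finite boundary in the Schreier graph $Q\backslash U$. Choose $r$ so that the $r$-neighbourhood of each of these boundaries is connected. Linked sets are not nested, so the union of these neighbourhoods is a connected, locally finite, $U_\kappa$-finite graph. The Boolean algebra generated by $\kappa$ restricts injectively to it. We now use the Bergman--Bowditch--Dunwoody theorem (\cite[Section~8]{Bow02}, \cite[Section~5]{Dic18}): for a group acting cofinitely on a connected locally finite graph, every invariant Boolean algebra of sets with finite boundary has an invariant nested generating set. Keep finitely many orbits of generators which suffice to generate $\kappa$, add complements, and discard the inessential sets. Call the result $\caln_\kappa$, and give its members the label of $\kappa$. Make these choices $U$-equivariantly, and put $\caln=\bigcup_\kappa\caln_\kappa$. Then (a) holds, and (b) holds within each $\caln_\kappa$.

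Two members of $\calt$ with non-transverse labels and in different classes have a thin corner. This corner can be chosen to be empty, or a trace of $\Sigma'$, or the trace of a corner of a non-nested pair in $\Sigma_t$ with $P_1=P_2$. These come from an $A$-finite set of cuts. By Lemma~\ref{lem:traces}(1), the chosen corners are uniformly thin.

Now suppose that $X\in\calt\cup\caln$ has a uniformly thin corner with every member of a class $\kappa$. If $X\cap Y_1$ and $X^c\cap Y_2$ are thin, then so is $Y_1\cap Y_2$, and $Y_1,Y_2$ are not linked. So we may choose all these corners on the same side of $X$; say they are of the form $X\cap Y$. A member of $\caln_\kappa$ is a Boolean combination of a bounded number of such sets $Y_1,\dots,Y_n$. So it or its complement lies in $Y_1\cup\dots\cup Y_n$. By Lemma~\ref{lem:traces}(3), it has a uniformly thin corner with $X$. Given two classes $\kappa\ne\kappa'$ with non-transverse labels, apply this to $X\in\kappa'$ and $\kappa$, and then to $X\in\caln_\kappa$ and $\kappa'$. This proves (b).

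\medskip\noindent\textbf{Step 2.} \emph{After increasing $R$, every thin corner of two members of $\caln$ with non-transverse labels is $R$-thin.}

Write $X\le Y$ if $X-Y$ is thin, and $X\approx Y$ if $X\le Y\le X$. By Lemma~\ref{lem:traces}(3), $\le$ is a preorder on $\caln$. If $X$ and $Y$ have two thin corners, then $X\approx Y$ or $X\approx Y^c$. We show that the classes of $\approx$ are finite. Such pairs then lie in finitely many orbits, and the claim follows from (b). It suffices to consider members with one fixed label.

Suppose that there are strict inequalities $Z_0<X<Z_1$ with this label, and let $Y\approx X$. Then $Z_0-Y$ is the only thin corner of $Z_0$ and $Y$, so it is $R$-thin. The same holds for $Y-Z_1$. So $Y$ meets a fixed $R$-ball in $Z_0$, and $Y^c$ meets a fixed $R$-ball in $Z_1^c$. By Lemma~\ref{lem:traces}(1) there are finitely many such $Y$.

Otherwise we may assume that $X$, a trace over $Q$, is minimal for its label. Let $g\in C_U$ be the centre of a sufficiently large ball in $X$. Then $X\cap gX$ and $X\cap gX^c$ both contain $R$-balls. By (b) and minimality, $gX\approx X$ or $gX\approx X^c$. The elements with this property form a subgroup of $C_U$. It contains the intersections of $C_U$ with arbitrarily large balls, so it is $C_U$. By Lemma~\ref{lem:traces}(2), $Q$ is normal in $C_U$. So $X$ defines an infinite, co-infinite, almost invariant subset of $C_U/Q$ which is almost equal to its left translate by infinitely many elements. A finitely generated group with such a subset is two-ended \cite[Section~5]{SW79}. As $C_U/Q$ is torsion free, it is cyclic. So $[C_U,C_U]\le Q$, contradicting Lemma~\ref{lem:large}.

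\medskip\noindent\textbf{Step 3.} \emph{The group $U$ acts on a $\mathrm{CAT}(0)$ cube complex with a large vertex stabiliser.}

Let $\preceq$ be the preorder on $\caln$ generated by the relations $X\le Y$ between members with non-transverse labels. In a shortest chain of such relations from $X$ to $Y$, each label occurs at most twice. By Step~2 and Lemma~\ref{lem:traces}(3), there is $R'$ such that $X-Y$ is $R'$-thin whenever $X\preceq Y$. Identify $X$ and $Y$ if $X\preceq Y\preceq X$; the classes are finite. The quotient is a pocset, in which members with non-transverse labels are nested.

An ultrafilter on it is an upwards closed set containing exactly one of each complementary pair. If $X$ and $Y$ both contain the $R'$-ball about $1$, then $X\not\preceq Y^c$. So there is an ultrafilter $v_0$ containing all such members. By Lemma~\ref{lem:traces}(1), each translate of $v_0$ differs from $v_0$ in a finite set. The ultrafilters differing from $v_0$ in a finite set are the vertices of a $\mathrm{CAT}(0)$ cube complex \cite{Sag95,Rol98}, on which $U$ acts.

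Let $\sigma$ be a cube of dimension $j\ge1$. Its hyperplanes are represented by traces of cuts $(X_i,P_i)$ with pairwise transverse types $\Lambda_1,\dots,\Lambda_j$. Choose $z_i\in\Lambda_i^\perp$. The $z_i$ form a clique of size $j$, and each is adjacent to every vertex of $\bigcap\Lambda_i$. Hence $\dim\bigcap P_i\le d-j$. A finite index subgroup of $C_{U_\sigma}$ fixes the $j$ traces. So $C_{U_\sigma}\le\bigcap P_i$, by Lemma~\ref{lem:traces}(2) and closure under roots. The smallest member of $\calp$ containing $C_{U_\sigma}$ is normalised by $\tilde U_\sigma$. The induction on $d$ now gives $\dim(\tilde U_\sigma,B)\le d-j$.

Finite subgroups of $U$ have contractible fixed sets. Lemma~\ref{lem:bredon}(2), applied to the barycentric subdivision, shows that the stabiliser $U_v$ of some vertex $v$ is large.

\medskip\noindent\textbf{Step 4.} \emph{Conclusion.}

All but finitely many members of $v$ contain $1$. So there is $r$ with
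\begin{equation}\label{eq:near}
d_U(g,X)\le r\qquad\text{for all }g\in U_v\text{ and }X\in v.
\end{equation}
Thus for $X\in\caln$ over $Q$, one of $U_v\cap X$ and $U_v\cap X^c$ is $Q$-finite. By (a), the same holds for $X\in\calt$. It remains to find a large good subgroup of $U_v$. In case (I), Lemma~\ref{lem:bredon}(1) provides one.

In case (II) we show that $U_v$ is good. For each $X\in\caln$ choose a cut $(\hat X,P)$ with trace $X$, and do so $C_U$-equivariantly. All bounds below are then independent of $X$. The set $\partial\hat X$ is at bounded Hausdorff distance from a coset $gA_\Lambda$. This coset is convex in the Cayley graph of $A$, which is a median graph. So a geodesic with both ends near $\partial\hat X$ stays near $\partial\hat X$.

Let $\gamma$ be a geodesic joining two points of $C_{U_v}$, and let $X\in v$. By \eqref{eq:near}, each maximal subpath of $\gamma$ outside $\hat X$ has both ends near $\partial\hat X$. So $\gamma$ stays near $\hat X$. Since $U$ is good, each point of $\gamma$ is near some $c\in C_U$. Either $c\in X$ or $c$ is near $\partial\hat X$, and the points of $U$ near $\partial\hat X$ form a $(C_U\cap P)$-finite set. Hence $d_U(c,X)\le r'$ for all $X\in v$, with $r'$ independent of $\gamma$ and $c$. This leaves finitely many possibilities for the ultrafilter $c^{-1}v$. So $c$ lies in one of finitely many right cosets of $C_{U_v}$, and $C_{U_v}$ is quasiconvex.
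\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:raag}]
Map $\Xi$ $A$-equivariantly to each of the Bass--Serre trees of Lemma~\ref{lem:visual}. The preimages of half-trees form an $A$-finite set of cuts. Let $U$ be given by Lemma~\ref{lem:cube}. If an element of $C_U$ were hyperbolic in one of the trees, an edge of its axis would give an essential trace. So the finitely generated group $C_U$ is elliptic in all the trees, and hence abelian. This contradicts Lemma~\ref{lem:large}.
\end{proof}

\section{The width of a Fouxe-Rabinovitch group}\label{sec:fr}

An \emph{outer action} of $G$ on a finite collection of free products $(E_j,\cala_j)_{j\in J}$ consists of an action on $J$ and, for each $g\in G$, outer isomorphisms $(E_j,\cala_j)\to(E_{gj},\cala_{gj})$ compatible with composition. We say that $N\trianglelefteq G$ is \emph{of Fouxe-Rabinovitch type} if, for some such action, $N$ fixes $J$ pointwise and maps isomorphically onto $\prod_j\FR(E_j,\cala_j)$.

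\begin{prop}\label{prop:fr}
If $N\trianglelefteq G$ is of Fouxe-Rabinovitch type, then $\w_G(N)\le\cd_\QQ(N)$.
\end{prop}

Until its proof, we fix one free product $(E,\cala)$ with $p+m\ge2$ and write $\FR=\FR(E,\cala)$. For $L\le\Out(E)$, let $\tilde L$ be its preimage in $\Aut(E)$.

\subsection{Subgroups with a finite orbit in the spine}
Let $\calk$ be the spine of the outer space of $(E,\cala)$ \cite{GL07a}. It is the geometric realisation of the poset of Grushko trees under collapse. It is contractible and $\FR$-cocompact. For a Grushko tree $S$, let $\Tw(S)$ be the group of elements of $\FR$ which fix $S$ and act trivially on $E\backslash S$. It has finite index in the $\FR$-stabiliser of $S$. By \cite[Section~5]{GL07a},
\[\Tw(S)\cong\prod_{i=1}^pA_i^{n_i}/Z(A_i),\]
where $n_i$ is the valence in $E\backslash S$ of the vertex with group $A_i$, and the centre is embedded diagonally. So $\Tw(S)$ is a RAAG, and $\FR$ is of type $\mathsf{FP}$ over $\QQ$. The count in the next lemma is from \cite{DSW21}.

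\begin{lemma}\label{lem:spine}\leavevmode
\begin{enumerate}
\item If $S$ is the finest tree of a simplex $\sigma$ of $\calk$, then $\dim\sigma+\dim\Tw(S)\le\cd_\QQ(\FR)$.
\item If $V\le\Out(E,\cala)$ is finitely generated and has a finite orbit in $\calk$, then $\calk^V$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $p=0$ this is due to Culler and Vogtmann \cite{CuV86}. Let $p\ge1$, and let $u$ be the number of vertices of $E\backslash S$ with trivial group. Then $\dim\sigma\le u$. These vertices have valence at least three and there are $u+p+m-1$ edges, so $u+\sum(n_i-1)\le p+2m-2$. Therefore
\[\dim\sigma+\dim\Tw(S)\le(p+2m-2)\max_i\dim A_i+\sum_i\dim(A_i/Z(A_i)).\]
The right side equals $\dim\Tw(S')$, where $E\backslash S'$ has $m$ loops and $p-1$ further edges, all attached at a factor of largest dimension.

(2) The fixed set of a finitely generated group in an irreducible deformation space is empty or contractible \cite[Theorem~8.3]{GL07b}. The contraction used there preserves triviality of edge stabilisers, and outer space retracts equivariantly onto $\calk$. So it suffices to find a fixed point. If $p=0$, then $V$ is finite and this is the realisation theorem for $\Out(F_m)$.

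Let $p\ge1$. After collapsing a forest, a finite index subgroup of $V$ fixes a Grushko tree $S$ all of whose vertex stabilisers are nontrivial. Its vertex set is the set $\Omega$ of conjugates of the $A_i$, on which $\tilde V$ acts. The union of the finitely many $\tilde V$-translates of $S$ is a connected $\tilde V$-graph $X$ with vertex set $\Omega$. The group $E$ acts freely on its edges, with finitely many orbits. So for some $n$, each partition of $\Omega$ defined by an edge of $S$ is crossed by at most $n$ edges of $X$.

By \cite[Theorem~II.2.20]{DD89}, there are a $\tilde V$-tree $S'$ and an equivariant map $\Omega\to S'$ with the following properties. Each edge of $S'$ defines a nontrivial partition of $\Omega$ crossed by finitely many edges of $X$. Every partition crossed by at most $n$ edges is a Boolean combination of these. As $E$ is torsion free, it acts on $S'$ with trivial edge stabilisers. The $A_i$ are elliptic. Let $1\ne g\in E$ be elliptic in $S'$, and let $x\in\Omega$. For each edge of $S'$, the points $g^kx$ lie on one side of it for all but finitely many $k\in\ZZ$. So the same holds for each edge of $S$, and $g$ is elliptic in $S$. Thus the minimal $E$-subtree of $S'$ is a Grushko tree fixed by $V$.
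\end{proof}

\begin{lemma}\label{lem:hull}
Let $L\le\FR$ have a finite orbit in $\calk$. There is a RAAG $\Tw[L]\le\FR$ which contains a finite index subgroup of $L$ and is canonically determined by the commensurability class of $L$.
\end{lemma}

\begin{proof}
If $p=0$, take the trivial group. Otherwise let $\Omega$ be as above. Let $\Tw[L]$ be the group of elements of $\FR$ which fix every $L$-periodic point of $E\backslash(\Omega\times\Omega)$. Choose a Grushko tree $S$ with vertex set $\Omega$ which is virtually fixed by $L$. Its oriented edges give periodic points, so $\Tw[L]\le\Tw(S)$.

Let $t\in\Tw(S)$ and $x\in\Omega$. Choose a representative of $t$ which is the identity on the stabiliser $E_x$. It sends each edge $e$ at $x$ to $t_ee$ for a unique $t_e\in E_x$, and $t_{ge}=gt_eg^{-1}$ for $g\in E_x$. Up to inversion, the $t_e$ for orbit representatives $e$ are the coordinates in $\prod A_i^{n_i}/Z(A_i)$. As edge stabilisers are trivial, $t$ fixes the $E$-orbit of a pair $(y,z)$ if and only if $t_e=t_{e'}$ at every turn $(e,e')$ of the segment $[y,z]$.

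By uniqueness of roots, these equations hold for $t$ if they hold for a nontrivial power of $t$. So $L\cap\Tw(S)\le\Tw[L]$. Moreover, $\Tw[L]$ is cut out in each $A_i^{n_i}$ by equations $t_e=gt_{e'}g^{-1}$ between coordinates. Write $A_i=Z(A_i)\times A_i'$. The solution group is isomorphic to a product of copies of $Z(A_i)$ and of centralisers in $A_i'$. Its quotient by the diagonal $Z(A_i)$ is a RAAG.
\end{proof}

\subsection{Irreducible subgroups}
Call $H\le\Out(E,\cala)$ \emph{irreducible} if it fixes no proper free factor system $\cala'>\cala$. Its finite index subgroups may well fix one. The next lemma follows the treatment of invariant splittings in \cite{GH21}.

\begin{lemma}\label{lem:canonical}
Let $H$ be irreducible and let $L\le H$ be commensurated by $H$. If $L$ virtually fixes a free splitting, then $L$ has a finite orbit in $\calk$.
\end{lemma}

\begin{proof}
Among the free splittings virtually fixed by $L$, choose $S$ with minimal free factor system. Let $S'$ be another one. Replace $L$ by a finite index subgroup which fixes both and acts trivially on $E\backslash S$.

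Guirardel's augmented core \cite[Sections~4 and~8]{Gui05} is a canonical, nonempty, connected, $E$-cocompact subset of $S\times S'$. It is $\tilde L$-invariant and it maps onto $S$. Its fibre over the midpoint of an edge $e$ is bounded, because $E_e=1$. So $\tilde L_e$ is elliptic in $S'$.

Suppose that a vertex group $E_x$ of $S$ is not elliptic in $S'$. Its minimal subtree is $\tilde L_x$-invariant, and the incident groups $\tilde L_e$ are elliptic in it. Blowing up the orbit of $x$ with this subtree gives an $L$-invariant free splitting with a smaller free factor system, a contradiction. So the free factor system of $S$ is the unique minimal one. It is therefore $H$-invariant, and so equal to $\cala$.
\end{proof}

The next argument is due to Guirardel and Levitt; compare \cite[Section~6]{GH22} and \cite[Section~5]{HW20}.

\begin{lemma}\label{lem:arc}
Let $T$ be an arational tree for a nonsporadic $\cala'\ge\cala$. Suppose that $L\le\Out(E,\cala')$ lifts to a subgroup $\hat L\le\Aut(E)$ which acts isometrically on $T$ and fixes a nondegenerate arc pointwise. Then $L$ fixes a free splitting.
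\end{lemma}

\begin{proof}
In this proof, peripheral refers to $\cala'$. Let $Y$ be the fixed subtree of $\hat L$. Suppose that $g\in E$ and that $gY\cap Y$ contains an arc. For $\alpha\in\hat L$, the element $\alpha^{-1}g\alpha g^{-1}$ of $E$ fixes this arc, and so is trivial. Thus $g$ commutes with $\hat L$, and $gY=Y$. In particular the stabiliser of $Y$ in $\tilde L$ is $E_Y\times\hat L$. If $Y=T$, then $L$ is trivial, so assume that $Y\ne T$.

Since $T$ is mixing, the translates of $Y$ form a transverse covering of $T$. Also $E_Y$ acts on $Y$ with dense orbits, so it is nonperipheral. The skeleton of the covering is a minimal simplicial $\tilde L$-tree compatible with $T$ \cite[Section~1]{Gui08}. Its vertices are the translates of $Y$ and the points lying in more than one translate. Its edge stabilisers in $E$ fix points of $T$, so by Theorem~\ref{thm:GH}(4) they are peripheral.

Let $S_Y$ be the minimal subtree of $E_Y$ in a Grushko tree of $(E,\cala')$, and let $\hat L$ act trivially on it. The stabilisers in $\tilde L$ of the edges at $Y$ are elliptic in $S_Y$. So we may blow up the orbit of the vertex $Y$ with $S_Y$, and then collapse the original edges. The minimal subtree of the result is an $L$-invariant free splitting.
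\end{proof}

\begin{prop}\label{prop:dichotomy}
Let $H\le\Out(E,\cala)$ be finitely generated and irreducible. Let $B\le H$ be finitely generated abelian and commensurated by $H$. Then either $B$ has a finite orbit in $\calk$, or $[H_1,H_1]$ does for some finite index normal subgroup $H_1$ of $H$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:canonical}, it suffices to show that one of these groups virtually fixes a free splitting. Let $\cala'\ge\cala$ be a maximal proper free factor system virtually fixed by $H$. Let $H_0$ be a finite index normal subgroup fixing it. If $\cala'$ is sporadic, then $H_0$ fixes the corresponding one-edge splitting. So assume that it is nonsporadic. By Theorem~\ref{thm:GH}, some $\psi\in H_0$ is loxodromic on the graph $\mathrm{FF}$ of $(E,\cala')$.

As $E$ is a RAAG, $H$ is residually finite \cite{CV11}. So the profinite closure of $B$ in $H$ is abelian, and it is commensurated. A separable commensurated subgroup of a finitely generated group has a finite index subgroup which is normal \cite{CKRW20}. Hence there is an abelian subgroup $D\trianglelefteq H_0$ containing a finite index subgroup of $B$.

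If $D$ has unbounded orbits in $\mathrm{FF}$, its limit set has one or two points and is $H_0$-invariant. So $H$ virtually fixes the homothety class of an arational tree $T$. If $D$ has bounded orbits, then by normality it fixes the attracting point of $\psi$. So a finite index subgroup of $B\cap D$ fixes the homothety class of an arational tree $T$. Each of its elements has a power preserving a nonperipheral proper free factor. This factor has a least positive translation length in $T$, so the element acts isometrically.

Thus there is a group $H_1$ fixing the homothety class of $T$ such that either
\begin{enumerate}
\item[(i)] $H_1$ has finite index in $B$ and acts isometrically, or
\item[(ii)] $H_1$ is normal of finite index in $H$, and $B\cap H_1$ does not act isometrically.
\end{enumerate}
After shrinking $H_1$, it preserves the $E$-orbit of a direction at a branch point. The $E$-stabiliser of this direction is trivial. So its stabiliser in $\tilde H_1$ is a lift of $H_1$, which we identify with $H_1$. Each isometry in $H_1$ fixes an initial segment in this direction.

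In case (i), $H_1$ is finitely generated, so it fixes an arc and Lemma~\ref{lem:arc} applies.

In case (ii), choose $\beta\in B\cap H_1$ with stretching factor greater than $1$. There is a $\beta$-invariant ray $\rho$ in the given direction, and $\rho=\bigcup_n\beta^nI$ for every nondegenerate initial segment $I$ of $\rho$. Isometries in $B\cap H_1$ commute with $\beta$, so they fix $\rho$ pointwise. Let $h\in H_1$ be any isometry, fixing such an $I$. For arbitrarily large $n$ we have $h\beta^nh^{-1}=\beta^nb_n$, with $b_n\in B\cap H_1$ an isometry. Then $h\beta^nx=\beta^nb_nhx=\beta^nx$ for $x\in I$. So $h$ fixes $\rho$ pointwise. In particular $[H_1,H_1]$ does, and Lemma~\ref{lem:arc} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fr}]
We induct on the largest value of $p+2m$ in the collection, and then on $|J|$. Let $(H,B)$ be an $N$-pair. We may assume that $H$ is finitely generated if $B$ is infinite. If $H$ is not transitive on $J$, split $J$ into two invariant sets and use Lemma~\ref{lem:ext} and Theorem~\ref{thm:feldman}. So assume that $H$ is transitive. If $p+m\le1$, then $N$ is finite and there is nothing to prove.

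\medskip\noindent\textbf{Case 1.} \emph{The group $B$ has a finite orbit in $\prod_j\calk_j$.}

By Lemma~\ref{lem:spine}(2), every member of $\calf[B]$ has contractible fixed set. Let $\prod\sigma_j$ be a cell, with finest trees $S_j$. Its stabiliser in $H$ normalises the RAAG $\prod\Tw(S_j)\le N$, and its stabiliser in $N$ is virtually contained in this RAAG. We conclude by Lemma~\ref{lem:act}, Proposition~\ref{prop:raag} and Lemma~\ref{lem:spine}(1). This case includes every finite $B$.

\medskip\noindent\textbf{Case 2.} \emph{The image of $H_j$ in $\Out(E_j)$ is not irreducible.}

There is then an $H$-invariant choice of proper free factor systems $\cala_j'>\cala_j$. Let $N_2\le N$ be the subgroup fixing each member of each $\cala_j'$, and let $N_1=\prod_j\FR(E_j,\cala'_j)\le N_2$. Then $(H,B)$ is an $N_2$-pair in $N_2H$. Restriction identifies $N_2/N_1$ with the product of the Fouxe-Rabinovitch groups of the members of the $\cala_j'$, for the decompositions induced by the $\cala_j$. So $N_1$ and $N_2/N_1$ are both of Fouxe-Rabinovitch type, with smaller values of $p+2m$. By induction, Lemma~\ref{lem:ext} and Theorem~\ref{thm:feldman}, we get $\dim(H,B)\le\cd_\QQ(N_2)\le\cd_\QQ(N)$.

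\medskip\noindent\textbf{Case 3.} \emph{Neither of the above holds.}

By Proposition~\ref{prop:dichotomy} and transitivity, there is a finite index normal subgroup $H_1$ of $H$ such that $[H_1,H_1]$ has a finite orbit in each $\calk_j$. Put $K=H\cap N$ and $L=K\cap[H_1,H_1]$. Then $L\trianglelefteq H$, and $K/L$ is finitely generated and virtually abelian. Let $L_j$ be the image of $L$ in $\FR(E_j,\cala_j)$, and put $M=\prod_j\Tw[L_j]\le N$. By Lemma~\ref{lem:hull}, $M$ is a RAAG which is normalised by $H$ and virtually contains $L$. So $MK/M$ is virtually $\ZZ^r$ for some $r$. Proposition~\ref{prop:raag}, Lemmas~\ref{lem:ext} and~\ref{lem:ab}, and Theorem~\ref{thm:feldman} give
\[\dim(H,B)\le\dim M+r=\cd_\QQ(MK)\le\cd_\QQ(N).\qedhere\]
\end{proof}

\section{\texorpdfstring{A normal series for $\Out(A_\Gamma)$}{A normal series}}\label{sec:series}

\begin{thm}\label{thm:series}
The group $G=\Out(A_\Gamma)$ has a finite series of normal subgroups in which each factor $N'/N\trianglelefteq G/N$ is of one of the following kinds:
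\begin{enumerate}
\item finitely generated and virtually abelian;
\item a RAAG;
\item a product $\prod_j\GL(L_j)$, for an action of $G/N$ on a lattice $\bigoplus_jL_j$ permuting the summands;
\item of Fouxe-Rabinovitch type.
\end{enumerate}
\end{thm}

For a vertex $x$, put $x^\uparrow=\{y:x\le y\}$. For $\Delta\subseteq\Gamma$, let $Z(\Delta)$ be the set of vertices $z\in\Delta$ with $\Delta\subseteq\st(z)$.

\begin{lemma}\label{lem:inv}
The sets $x^\uparrow$ are invariant, and so are intersections of invariant subgraphs. If $\Delta$ is invariant, then so are:
\begin{enumerate}
\item $Z(\Delta)\cup\Theta$, for every invariant $\Theta\subseteq\Delta$;
\item $(\st(x)\cap\Delta)\cup\Theta\cup\Theta'$, for invariant $\Theta,\Theta'\subseteq\Delta$ both containing $x$;
\item the set of vertices of $\Delta$ with a neighbour in $K$, for every connected $K\subseteq\Gamma-\Delta$.
\end{enumerate}
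\end{lemma}

\begin{proof}
We use Theorem~\ref{thm:DW}(2). Each of these sets is upwards closed, directly from the definition of $\le$. The second condition is clear for intersections. If $w\notin x^\uparrow$, choose $y\in\lk(x)-\st(w)$; then $x^\uparrow\subseteq\st(y)$. For (1)--(3) we need only consider vertices $w\in\Delta$ outside the given set. In (1) we have $Z(\Delta)\subseteq\st(w)$. In (2) the set meets only the component of $\Gamma-\st(w)$ containing $x$. In (3), $K$ misses $\st(w)$, and the set meets only the component containing $K$.
\end{proof}

Let $M_t$ be the group of elements of $\Out^0(A_\Gamma)$ which are trivial on every invariant subgraph with at most $t$ vertices. These groups are normal in $G$, with $M_0=\Out^0(A_\Gamma)$ and $M_{|\Gamma|}=1$. Fix $t\ge1$, put $M=M_{t-1}$, and let $\Delta$ be invariant with $t$ vertices. Call $\Delta$ \emph{decomposable} if it is the union of two proper invariant subgraphs.

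\begin{lemma}\label{lem:dec}
If $\Delta$ is decomposable, then $\rho_\Delta(M)$ is a RAAG. Each standard generator in $M$ maps to a vertex generator of this RAAG, to the inverse of one, or to $1$.
\end{lemma}

\begin{proof}
Write $\Delta=\Theta_0\cup\Theta_1$. By Theorem~\ref{thm:DW}, $M$ is generated by standard generators trivial on both $\Theta_i$. If such a generator is nontrivial on $\Delta$, then it is some $\pi_K^w$ with $w\in\Delta$. Moreover, both sets $\Theta_i-\st(w)$ are nonempty, one lies in $K$, and the other misses $K$.

Let $S$ be the set of vertices $w$ which occur, and put $S_0=S\cap\Theta_0$ and $S_1=S-\Theta_0$. For $w\in S_i$, up to inversion and inner automorphisms, the restriction conjugates $A_{\Theta_i}$ by $w$ and fixes $A_{\Theta_{1-i}}$. So $A_{S_0}\times A_{S_1}$ maps onto $\rho_\Delta(M)$, with $(g_0,g_1)$ acting on $A_{\Theta_i}$ as conjugation by $g_i$.

Suppose that $(g_0,g_1)$ acts as conjugation by $u\in A_\Delta$. Then $g_i^{-1}u$ centralises $A_{\Theta_i}$. This centraliser is generated by vertices whose stars contain $\Theta_i$, and none of these is in $S$. Retracting onto $A_S$ gives $g_0=g_1$, so both are trivial.
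\end{proof}

\begin{lemma}\label{lem:indec}
Suppose that $\Delta$ is not decomposable. Then $A_\Delta$ has a canonical quotient which is a lattice $L_\Delta$ if $\Delta$ is a clique, and a free product $(E_\Delta,\cala_\Delta)$ otherwise. Put $Q_\Delta=\GL(L_\Delta)$ or $Q_\Delta=\FR(E_\Delta,\cala_\Delta)$ accordingly. Then:
\begin{enumerate}
\item $\rho_\Delta(M)$ maps to $Q_\Delta$ with finitely generated abelian kernel;
\item $Q_\Delta$ is generated by images of standard generators which are trivial on every invariant subgraph not containing $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=\{x\in\Delta:x^\uparrow=\Delta\}$. Any invariant subgraph meeting $I$ contains $\Delta$. So for $x\in I$, the inversion of $x$ and the transvections $x\mapsto xw$ with $w\in\Delta-\{x\}$ are as required in (2).

If $\Delta$ is a clique, then $\Delta-I$ is invariant and $M$ fixes each of its vertices, so we may take $L_\Delta=A_\Delta/A_{\Delta-I}$. The kernel in (1) embeds in $\mathrm{Hom}(L_\Delta,A_{\Delta-I})$, and the generators just listed give (2).

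Suppose that $\Delta$ is not a clique, and put $Z=Z(\Delta)$. By Lemma~\ref{lem:inv}(1) and indecomposability, every maximal proper invariant subgraph of $\Delta$ contains $Z$. List those different from $Z$ as $Z\sqcup\Theta_1,\dots,Z\sqcup\Theta_p$. Then $\Delta=Z\cup\Theta_1\cup\dots\cup\Theta_p\cup I$.

Let $x\in\Theta_i$. We claim that the invariant subgraph $(\st(x)\cap\Delta)\cup x^\uparrow$ is proper. Otherwise every vertex of $\Delta-\lk(x)$ lies in $x^\uparrow$, and so is adjacent to all of $\lk(x)\cap\Delta$. As $x\notin Z$, no $y\in\lk(x)\cap\Delta$ then satisfies $y\le x$. It follows from Theorem~\ref{thm:DW}(2) that $\lk(x)\cap\Delta$ is invariant. So $\Delta=x^\uparrow\cup(\lk(x)\cap\Delta)$ is decomposable, which proves the claim.

Lemma~\ref{lem:inv}(2), indecomposability and maximality now give $\st(x)\cap\Delta\subseteq Z\cup\Theta_i$. For the same reasons, $x$ lies in no other $\Theta_j$. Also, a neighbour in $\Delta$ of a vertex of $I$ lies in the star of every vertex of $\Delta$, and so lies in $Z$. Hence
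\[E_\Delta:=A_\Delta/A_Z=A_{\Theta_1}*\dots*A_{\Theta_p}*F(I).\]
Put $\cala_\Delta=\{[A_{\Theta_i}]\}$. As $M$ is trivial on $Z$ and on each $Z\cup\Theta_i$, it maps to $Q_\Delta$. The kernel in (1) embeds in $\mathrm{Hom}(E_\Delta,A_Z)$.

The group $Q_\Delta$ is generated by the inversions and transvections above, together with the conjugations of a factor $A_{\Theta_i}$ by a vertex $w\in\Delta-(Z\cup\Theta_i)$. Fix such $i$ and $w$. By invariance of $Z\cup\Theta_i$, the set $\Theta_i$ lies in one component $K_w$ of $\Gamma-\st(w)$.

We have $K_w\cap\Delta=\Theta_i$. Otherwise some path in $K_w$ joins $\Theta_i$ to $\Delta-(Z\cup\Theta_i)$ and has nonempty interior outside $\Delta$. By Lemma~\ref{lem:inv}(3), the neighbours in $\Delta$ of this interior form an invariant subgraph. It omits $w$ and meets $\Theta_i$, so it lies in $Z\cup\Theta_i$, a contradiction. Thus $\pi^w_{K_w}$ maps to the required generator.

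Suppose that $\pi^w_{K_w}$ is nontrivial on an invariant subgraph $\Delta'$. Then $\Delta'$ contains $w$ and meets $K_w$. If $w\in I$, then $\Delta'\supseteq\Delta$. If $w\in\Theta_j$, indecomposability provides $w'\in\Delta-(Z\cup\Theta_i\cup\Theta_j)$. As $w'\notin K_w\cup\st(w)$, the set $K_w$ misses $\st(w')$, and so $K_w\subseteq K_{w'}$. But $w\notin K_{w'}\cup\st(w')$. So $\Delta'$ meets two components of $\Gamma-\st(w')$, and hence $w'\in\Delta'$. No proper invariant subgraph of $\Delta$ contains both $w$ and $w'$, so $\Delta'\cap\Delta=\Delta$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
The group $G/M_0$ is finite, so it suffices to refine each $M/M_t$, where $M=M_{t-1}$. This group embeds in $\prod_\Delta\rho_\Delta(M)$, the product being over invariant $\Delta$ with $t$ vertices.

Let $\Delta_1,\dots,\Delta_s$ be the decomposable ones, and let $R_i$ be the image of $M$ in $\prod_{j\le i}\rho_{\Delta_j}(M)$. The kernel of $R_i\to R_{i-1}$ is the image under $\rho_{\Delta_i}$ of the group of elements of $M$ trivial on $\Delta_1,\dots,\Delta_{i-1}$. By Theorem~\ref{thm:DW}(3) and Lemma~\ref{lem:dec}, it is generated by vertex generators of the RAAG $\rho_{\Delta_i}(M)$. Being normal, it is a direct factor of this RAAG. So $R_i$ retracts onto the kernel, and $R_i$ is the direct product of $R_{i-1}$ and a RAAG. Thus $R_s$ is a RAAG.

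By Lemma~\ref{lem:indec}, the map
\[M/M_t\longrightarrow R_s\times\prod\GL(L_\Delta)\times\prod\FR(E_\Delta,\cala_\Delta)\]
is onto and has finitely generated abelian kernel. The group $G$ permutes the conjugacy classes of the groups $A_\Delta$, preserving each of the three kinds. It induces outer isomorphisms between these groups and between their canonical quotients. So the kernel of each of the three projections is normal in $G/M_t$. This gives four factors, of the kinds (1)--(4).
\end{proof}

\section{\texorpdfstring{The virtually cyclic dimension of $\Out(A_\Gamma)$}{The virtually cyclic dimension}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Take the series of Theorem~\ref{thm:series}. For $G=\Aut(A_\Gamma)$, pull it back and add the group of inner automorphisms, which is a RAAG, as the bottom factor. Every factor is of type $\mathsf{FP}$ over $\QQ$. By Lemma~\ref{lem:ab} and Propositions~\ref{prop:gl}, \ref{prop:raag} and~\ref{prop:fr}, the width of each factor is at most its rational cohomological dimension; recall that $\cd_\QQ(\GL_n(\ZZ))=\binom n2$. Lemma~\ref{lem:ext} and Theorem~\ref{thm:feldman} give
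\begin{equation}\label{eq:width}
\w_G(G)\le\cd_\QQ(G)\le\vcd(G).
\end{equation}
As $(H,B)$ is a $G$-pair, the theorem follows.
\end{proof}

The last step is an algebraic form of the iterated L\"uck--Weiermann push-out \cite{LW12}; compare \cite{JLS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bounds we may assume that $G$ is $\Out(A_\Gamma)$ or $\Aut(A_\Gamma)$. Applying \eqref{eq:width} to the pair $(G,1)$ gives $\ugd(G)\le d$. The reverse inequality holds for every virtually torsion-free group.

Let $k\ge1$. Order the commensurability classes of members of $\calf_k$ by virtual inclusion. For $V\in\calf_k$, let $C_j(G/V)$ be the free abelian group on the chains $b_0<\dots<b_j$ which are fixed by $V$ and satisfy $[V]\le b_0$. These chains are the simplices of a cone with apex $[V]$. So $C_*$ is a resolution of the constant module $\ZZ$ over the orbit category of $\calf_k$.

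The module $C_j$ has one summand for each $G$-orbit of chains $\sigma=(b_0<\dots<b_j)$. An abelian representative of $b_j$ lies in $G_\sigma$ and contains a representative $B$ of $b_0$. The summand is obtained from the constant module for the family $\calf[B]$ of $G_\sigma$, by extending by zero and inducing to $G$. Both operations are exact and preserve free modules. So the summand has projective dimension at most $\cd_{\calf[B]}(G_\sigma)$.

If $B$ is finite, this number is at most $d$, and $j\le k$. If $B$ is infinite, it is at most $d+1$ by Theorem~\ref{thm:comm} and Lemma~\ref{lem:bredon}(1), and $j\le k-1$ because ranks increase along $\sigma$. Therefore $\cd_{\calf_k}(G)\le d+k$. This gives $\gd_{\calf_k}(G)\le d+k$ when $d\ge2$. If $d=0$, then $G$ is finite. If $d=1$, then $G$ is finitely generated and virtually free, so $\calf_k=\calf_1$ and $\uugd(G)\le2$ by \cite{JL06}.

Finally, $\gd_{\calf_k}(\ZZ^d)=d+k$ for $k<d$, by \cite{Leo24}. This gives the statement about equality.
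\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first inequality of \eqref{eq:luck} holds for all groups \cite[Section~5]{LW12}, and the second follows from Theorem~\ref{thm:main}.

In each of (1)--(3) the group contains a free abelian subgroup of rank equal to its $\vcd$. In (1), the untwisted subgroup has finite index and every vertex is principal, so this is a theorem of Millard and Vogtmann \cite{MV21}. In (2) the rank is $e+2\ell-3$, by Bux, Charney and Vogtmann \cite{BCV09}. In (3) it is $2N-3$ for $N\ge2$, by \cite{CuV86}. Theorem~\ref{thm:main} now applies, except in (3) with $N\le2$. The group $\Out(F_1)$ is finite. The group $\Out(F_2)$ is virtually free and not virtually cyclic, so $\uugd(\Out(F_2))=2$ by \cite{JL06}.
\end{proof}

Thus $\uugd(\Out(A_\Gamma))$ is always one of $d-1$, $d$ and $d+1$, where $d$ can be computed from $\Gamma$ by \cite{DSW21}.

\begin{question}
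Which graphs $\Gamma$ satisfy $\uugd(\Out(A_\Gamma))=\vcd(\Out(A_\Gamma))+1$?
\end{question}

\begin{thebibliography}{CKRW20}
\small
\bibitem[AGHW]{AGHW} N. Andrew, Y. Guerch, C. Horbez and R. D. Wade, \emph{Finiteness properties of centralisers in $\Out(F_N)$ and automorphisms of free-by-cyclic groups}, arXiv:2611.04581.
\bibitem[AM15]{AM15} Y. Antol\'in and A. Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. 704 (2015).
\bibitem[Ash84]{Ash84} A. Ash, \emph{Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. 51 (1984).
\bibitem[Bau81]{Bau81} A. Baudisch, \emph{Subgroups of semifree groups}, Acta Math. Acad. Sci. Hungar. 38 (1981).
\bibitem[Bie81]{Bie81} R. Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College, 1981.
\bibitem[Bow02]{Bow02} B. H. Bowditch, \emph{Groups acting on Cantor sets and the end structure of graphs}, Pacific J. Math. 207 (2002).
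\bibitem[BCV23]{BCV23} C. Bregman, R. Charney and K. Vogtmann, \emph{Outer space for RAAGs}, Duke Math. J. 172 (2023).
\bibitem[BCV09]{BCV09} K.-U. Bux, R. Charney and K. Vogtmann, \emph{Automorphisms of two-dimensional RAAGs and partially symmetric automorphisms of free groups}, Groups Geom. Dyn. 3 (2009).
\bibitem[CKRW20]{CKRW20} P.-E. Caprace, P. H. Kropholler, C. D. Reid and J. S. Wilson, \emph{On the residual and profinite closures of commensurated subgroups}, Math. Proc. Cambridge Philos. Soc. 169 (2020).
\bibitem[CV09]{CV09} R. Charney and K. Vogtmann, \emph{Finiteness properties of automorphism groups of right-angled Artin groups}, Bull. Lond. Math. Soc. 41 (2009).
\bibitem[CV11]{CV11} R. Charney and K. Vogtmann, \emph{Subgroups and quotients of automorphism groups of RAAGs}, Proc. Sympos. Pure Math. 82 (2011).
\bibitem[CuV86]{CuV86} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986).
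\bibitem[DSW21]{DSW21} M. B. Day, A. W. Sale and R. D. Wade, \emph{Calculating the virtual cohomological dimension of the automorphism group of a RAAG}, Bull. Lond. Math. Soc. 53 (2021).
\bibitem[DW19]{DW19} M. B. Day and R. D. Wade, \emph{Relative automorphism groups of right-angled Artin groups}, J. Topol. 12 (2019).
\bibitem[DKP15]{DKP15} D. Degrijse, R. K\"ohl and N. Petrosyan, \emph{Classifying spaces with virtually cyclic stabilizers for linear groups}, Transform. Groups 20 (2015).
\bibitem[DP14]{DP14} D. Degrijse and N. Petrosyan, \emph{Geometric dimension of groups for the family of virtually cyclic subgroups}, J. Topol. 7 (2014).
\bibitem[DS17]{DS17} D. Degrijse and J. Souto, \emph{Dimension invariants of outer automorphism groups}, Groups Geom. Dyn. 11 (2017).
\bibitem[Dic18]{Dic18} W. Dicks, \emph{An improved proof of the Almost Stability Theorem}, arXiv:1811.00913.
\bibitem[DD89]{DD89} W. Dicks and M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge Univ. Press, 1989.
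\bibitem[DKR07]{DKR07} A. J. Duncan, I. V. Kazachkov and V. N. Remeslennikov, \emph{Parabolic and quasiparabolic subgroups of free partially commutative groups}, J. Algebra 318 (2007).
\bibitem[Flu11]{Flu11} M. Fluch, \emph{On Bredon (co-)homological dimensions of groups}, PhD thesis, Southampton, 2011.
\bibitem[GHS]{GHS} Y. Guerch, S. Hughes and L. J. S\'anchez Salda\~na, \emph{Centralisers and the virtually cyclic dimension of $\Out(F_N)$}, arXiv:2308.01590.
\bibitem[Gui05]{Gui05} V. Guirardel, \emph{C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).
\bibitem[Gui08]{Gui08} V. Guirardel, \emph{Actions of finitely generated groups on $\RR$-trees}, Ann. Inst. Fourier 58 (2008).
\bibitem[GH19]{GH19} V. Guirardel and C. Horbez, \emph{Algebraic laminations for free products and arational trees}, Math. Ann. 375 (2019).
\bibitem[GH21]{GH21} V. Guirardel and C. Horbez, \emph{Measure equivalence rigidity of $\Out(F_N)$}, arXiv:2103.03696.
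\bibitem[GH22]{GH22} V. Guirardel and C. Horbez, \emph{Boundaries of relative factor graphs and subgroup classification for automorphisms of free products}, Geom. Topol. 26 (2022).
\bibitem[GL07a]{GL07a} V. Guirardel and G. Levitt, \emph{The outer space of a free product}, Proc. Lond. Math. Soc. 94 (2007).
\bibitem[GL07b]{GL07b} V. Guirardel and G. Levitt, \emph{Deformation spaces of trees}, Groups Geom. Dyn. 1 (2007).
\bibitem[HT19]{HT19} M. F. Hagen and N. W. M. Touikan, \emph{Panel collapse and its applications}, Groups Geom. Dyn. 13 (2019).
\bibitem[Hor14]{Hor14} C. Horbez, \emph{The Tits alternative for the automorphism group of a free product}, arXiv:1408.0546.
\bibitem[Hor17]{Hor17} C. Horbez, \emph{The boundary of the outer space of a free product}, Israel J. Math. 221 (2017).
\bibitem[HW20]{HW20} C. Horbez and R. D. Wade, \emph{Commensurations of subgroups of $\Out(F_N)$}, Trans. Amer. Math. Soc. 373 (2020).
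\bibitem[JLS]{JLS} R. Jim\'enez Rolland, P. L. Le\'on \'Alvarez and L. J. S\'anchez Salda\~na, \emph{Commensurators of abelian subgroups and the virtually abelian dimension of mapping class groups}, arXiv:2303.16961.
\bibitem[JL06]{JL06} D. Juan-Pineda and I. J. Leary, \emph{On classifying spaces for the family of virtually cyclic subgroups}, Contemp. Math. 407 (2006).
\bibitem[Lau95]{Lau95} M. R. Laurence, \emph{A generating set for the automorphism group of a graph group}, J. London Math. Soc. 52 (1995).
\bibitem[LP17]{LP17} I. J. Leary and N. Petrosyan, \emph{On dimensions of groups with cocompact classifying spaces for proper actions}, Adv. Math. 311 (2017).
\bibitem[Leo24]{Leo24} P. L. Le\'on \'Alvarez, \emph{Classifying spaces for families of abelian subgroups of braid groups, RAAGs and graphs of abelian groups}, Glasg. Math. J. 66 (2024).
\bibitem[LM00]{LM00} W. L\"uck and D. Meintrup, \emph{On the universal space for group actions with compact isotropy}, Contemp. Math. 258 (2000).
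\bibitem[LW12]{LW12} W. L\"uck and M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012).
\bibitem[MV21]{MV21} B. Millard and K. Vogtmann, \emph{Cube complexes and abelian subgroups of automorphism groups of RAAGs}, Math. Proc. Cambridge Philos. Soc. 170 (2021).
\bibitem[NSSS05]{NSSS05} G. Niblo, M. Sageev, P. Scott and G. A. Swarup, \emph{Minimal cubings}, Internat. J. Algebra Comput. 15 (2005).
\bibitem[Nuc04]{Nuc04} B. E. A. Nucinkis, \emph{On dimensions in Bredon homology}, Homology Homotopy Appl. 6 (2004).
\bibitem[NP18]{NP18} B. Nucinkis and N. Petrosyan, \emph{Hierarchically cocompact classifying spaces for mapping class groups of surfaces}, Bull. Lond. Math. Soc. 50 (2018).
\bibitem[OR70]{OR70} U. Oberst and H. R\"ohrl, \emph{Flat and coherent functors}, J. Algebra 14 (1970).
\bibitem[Rol98]{Rol98} M. Roller, \emph{Poc sets, median algebras and group actions}, Habilitationsschrift, Regensburg, 1998.
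\bibitem[Sag95]{Sag95} M. Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995).
\bibitem[SW79]{SW79} P. Scott and C. T. C. Wall, \emph{Topological methods in group theory}, London Math. Soc. Lecture Note Ser. 36 (1979).
\bibitem[Wie24]{Wie24} M. Wiedmer, \emph{Right-angled Artin groups as finite-index subgroups of their outer automorphism groups}, Bull. Lond. Math. Soc. 56 (2024).
\end{thebibliography}

\end{document}
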